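\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=3.1cm,right=3.1cm,bottom=4cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\wM}{\widetilde{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\dn}{^{\downarrow}}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Sunrise majorants]{Sunrise majorants and sharp variation bounds\\ for maximal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the best constant in the inequality $\Var(Mf)\le C\Var(f)$ for the centered Hardy-Littlewood maximal operator acting on radial functions in $\R^d$. We prove that it has order $\sqrt d\log d$, which Carneiro and Weigt had shown for characteristic functions and for decreasing functions. In all sufficiently large dimensions we identify the constant exactly: the extremizers are the multiples of characteristic functions of balls. The proof compares $f$ with its sunrise majorant and uses a quantitative substitute for the absence of local maxima in the disconnecting set. Further applications include the sharp form of Luiro's inequality for the uncentered operator in every dimension $d\ge2$, and the sharp derivative bound for the uncentered fractional maximal operator on the line, which solves a problem of Carneiro and Madrid.
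\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The centered Hardy-Littlewood maximal function of $f\in L^1_{\rm loc}(\R^d)$ is
\[
Mf(y)=\sup_{r>0}\frac1{|B_r(y)|}\int_{B_r(y)}|f|.
\]
Allowing all the balls that contain $y$ gives the uncentered maximal function $\wM f$. Kinnunen \cite{Ki} showed that these operators are bounded on $W^{1,p}(\R^d)$ when $p>1$. Haj\l asz and Onninen \cite{HO} asked whether a gradient bound persists at $p=1$. In terms of the total variation, the bound in question is
\begin{equation}\label{HO}
\Var(Mf)\le C\,\Var(f).
\end{equation}

In dimension $d=1$ the uncentered case is due to Tanaka \cite{Ta} and, with the sharp constant $C=1$, to Aldaz and P\'erez L\'azaro \cite{AP}. The centered case is due to Kurka \cite{Ku}. There the value $C=1$ is conjectured, and Bilz and Weigt \cite{BW} confirmed it for characteristic functions. In higher dimensions, Luiro \cite{Lu} proved the bound for $\wM$ on radial functions, and Weigt \cite{W1} proved it for uncentered cubes. The centered problem was recently solved in the plane in \cite{OA}, and in all dimensions by Long \cite{Lo}.

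Much less is known about the size of $C$ when $d\ge2$. Weigt \cite[\S1.1.3]{W2} observed that the known extremizers in this subject tend to be radially decreasing. This suggests testing \eqref{HO} on the unit ball $B_1$. Put
\[
C_d:=\frac{\Var(M\chi_{B_1})}{\Var(\chi_{B_1})}\qquad\text{and}\qquad \widetilde C_d:=\frac{\Var(\wM\chi_{B_1})}{\Var(\chi_{B_1})}.
\]
Carneiro and Weigt \cite{CW} raised the problem of finding the sharp dependence on $d$ in \eqref{HO}, and in its analogues for other radial kernels. They proved \cite[Corollary 1.5]{CW} that, with absolute implicit constants,
\begin{equation}\label{CW}
C_d\simeq\sqrt d\,\log d\qquad(d\ge2).
\end{equation}
They also obtained \eqref{HO} with $C\simeq\sqrt d\log d$ for two classes of radial functions: the decreasing ones and the characteristic functions \cite[Corollary 1.7 and Theorem 1.8]{CW}.

\subsection{The sharp constant for radial functions}
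We settle this problem for the Hardy-Littlewood operator on the whole radial class. In high dimensions we find the exact constant and all the extremizers.

\begin{theorem}\label{Thm1}
For $d\ge2$, the best constant in \eqref{HO} over radial functions $f\in{\rm BV}(\R^d)$ is comparable to $\sqrt d\log d$. Moreover, there is an absolute $d_0$ such that, for $d\ge d_0$ and every radial $f\in{\rm BV}(\R^d)$,
\[
\Var(Mf)\le C_d\,\Var(f),
\]
with equality if and only if $f$ is a multiple of the characteristic function of a ball centered at the origin.
\end{theorem}

One cannot deduce this from the case of characteristic functions by superposition, because $f\mapsto\Var(Mf)$ has no evident subadditivity. We proceed instead through the \emph{sunrise majorant}
\[
f\dn(y):=\operatorname*{ess\,sup}_{|v|>|y|}|f(v)|,
\]
the least radially non-increasing function above $|f|$. It satisfies $\Var(f\dn)\le\Var(f)$. Our main estimate says that the variation discarded in passing from $f$ to $f\dn$ is amplified by a factor of order at most $\sqrt d$, without the logarithm.

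\begin{theorem}\label{Thm2}
There is an absolute constant $L$ such that, for $d\ge2$ and every radial $f\in{\rm BV}(\R^d)$,
\[
\Var(Mf)\le\Var(Mf\dn)+L\sqrt d\,\big(\Var(f)-\Var(f\dn)\big).
\]
\end{theorem}

The majorant $f\dn$ resembles a construction in the sunrise strategy of Carneiro, Gonz\'alez-Riquelme and Madrid \cite{CGM}. To prove continuity at the gradient level, they use running maxima to separate the rising and the falling parts of a maximal function that has no strict local maxima in its disconnecting set. We apply a running maximum to $f$ itself and, following them, exploit the absence of local maxima where it holds. An integration by parts, as in \cite{CGR,CGM}, turns the net fall of $Mf$ into a term that is monotone in $f$, and this term is dominated by means of $f\dn$. The rising part must then be charged to $f\dn-f$ alone.

For the centered operator the absence of local maxima is not available, and we need two new ingredients. For small balls we count the extra local maxima, one range of radii at a time (Section \ref{Sec_small}). Arguments by scales go back to Kurka \cite{Ku}, and we work with level sets in the spirit of Weigt \cite{W1}. For large balls we show that the decay produced by $f\dn$ cancels the leading effect of $f\dn-f$ (Section \ref{Sec_proof}). This cancellation removes the factor $\log d$. Sections \ref{Sec_prelim} to \ref{Sec_kernels} prepare these two steps. The proof does not use \cite{OA} or \cite{Lo}, and \eqref{CW} enters only in the passage from Theorem \ref{Thm2} to Theorem \ref{Thm1}.

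\subsection{Further applications}

\subsubsection{The uncentered operator}
When there are no extra local maxima, the method is sharp in every dimension.

\begin{theorem}\label{Thm3}
For $d\ge2$ and every radial $f\in{\rm BV}(\R^d)$ we have $\Var(\wM f)\le\widetilde C_d\Var(f)$, with equality if and only if $f$ is a multiple of the characteristic function of a ball centered at the origin.
\end{theorem}

By approximating $\chi_{B_1}$ one sees that $\widetilde C_d$ is also the best constant in Luiro's inequality \cite{Lu} for radial functions in $W^{1,1}(\R^d)$.

\subsubsection{The fractional operator on the line}
For $0<\beta<1$ let
\[
\wM_\beta f(x)=\sup_{I\ni x}|I|^{\beta-1}\int_I|f|,
\]
where $I\subset\R$ ranges over the non-degenerate compact intervals, and put $q=1/(1-\beta)$. Let $f$ have bounded variation and assume $\wM_\beta f\not\equiv\infty$. Carneiro and Madrid \cite[Theorem 1]{CM} proved that $\wM_\beta f$ is absolutely continuous and that $\|(\wM_\beta f)'\|_{L^q}\le8^{1/q}\Var(f)$. They posed the problem of finding the sharp constant.

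\begin{theorem}\label{Thm4}
Under these hypotheses,
\[
\big\|(\wM_\beta f)'\big\|_{L^q(\R)}\le 2^{-\beta}(1-\beta)^{2-\beta}\,\Var(f).
\]
Equality holds for the characteristic function of a bounded non-degenerate interval.
\end{theorem}

The related problem of the sharp $L^p\to L^p$ derivative bound for $\beta=0$ was solved by Liao, Madrid and Palsson \cite{LMP}. Theorems \ref{Thm3} and \ref{Thm4} are proved in Section \ref{Sec_further}.

\subsection{Notation}
Functions are real-valued. The implicit constants in $\lesssim$ and $\simeq$ are absolute, so in particular they do not depend on $d$. We write $B_r=B_r(0)$, $\omega_d=|B_1|$ and $\ee=(1,0,\dots,0)$. Throughout,
\[
n:=d-1\ge1\qquad\text{and}\qquad\kappa:=\omega_{d-1}/\omega_d\simeq\sqrt d.
\]
The positive and negative parts of $h'$ are $h'_+$ and $h'_-$. The letter $T$ stands for either $M$ or $\wM$.

\section{Preliminaries: profiles and reductions}\label{Sec_prelim}

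\subsection{Logarithmic profiles}
The \emph{profile} of a radial function $f$ is the function $x\mapsto f(e^x\ee)$ on $\R$. We denote it again by $f$, and we reserve $y$ for points of $\R^d$ and $x,z,\xi$ for real variables. For a radial $f\in L^1_{\rm loc}(\R^d)$, polar coordinates give
\[
\Var(f)=d\,\omega_d\,V(f),\qquad\text{where}\quad V(h):=\int_\R e^{nx}\dd|h'|(x).
\]
We take profiles of locally bounded variation to be right-continuous. If $h(+\infty)=0$, then $|h(x)|\le|h'|((x,\infty))$, and Tonelli's theorem yields
\begin{equation}\label{Tonelli}
n\int_\R|h|\,e^{nx}\dd x\le V(h),\qquad\text{with equality if $h$ is non-increasing.}
\end{equation}
For a radial $f\in{\rm BV}(\R^d)$ we also have $f\dn(x)\le|f'|((x,\infty))$, whence $V(f\dn)\le V(f)$.

Let $\Sm$ be the class of non-negative radial functions whose profile is smooth, constant near $-\infty$ and zero near $+\infty$. The operator $T$ is sublinear and commutes with dilations, that is, with translations of the profile. Hence, for $f\in\Sm$, the profile $m$ of $Tf$ is bounded and Lipschitz. Also $m(x)e^{dx}$ is bounded. Writing $|m'|=2m'_+-m'$ and integrating by parts, we get
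\begin{equation}\label{lateral}
V(m)=\int_\R\big(2m'_++n\,m\big)\,e^{nx}\dd x.
\end{equation}

\subsection{Decreasing functions}
Let $F$ be radially non-increasing, with limit $0$ at infinity and $V(F)<\infty$. Then $F=\int\chi_{B_s}\dd\mu(s)$ for a positive measure $\mu$ on $(0,\infty)$ with $\int s^n\dd\mu(s)=V(F)$. By Minkowski's inequality $F\in L^{d/(d-1)}(\R^d)$. Since $T$ is order preserving and commutes with dilations, $TF$ is radially non-increasing too. The inequality below is elementary; compare \cite[Corollary 1.7]{CW}.

\begin{lemma}[Decreasing functions]\label{Lem_decr}
Let $C_T=V(T\chi_{B_1})$, so that $C_T$ is $C_d$ or $\widetilde C_d$. Then $V(TF)\le C_TV(F)$, with equality if and only if $F$ is a multiple of some $\chi_{B_s}$.
\end{lemma}

\begin{proof}
We have $TF\le\int T\chi_{B_s}\dd\mu(s)$ and $V(T\chi_{B_s})=C_Ts^n$. The inequality follows from \eqref{Tonelli}. Equality holds exactly when
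\begin{equation}\label{additive}
TF(y)=\int T\chi_{B_s}(y)\dd\mu(s)\qquad\text{for a.e. }y.
\end{equation}

Suppose that \eqref{additive} holds and that $\mu$ charges both $(0,s_1]$ and $[s_2,s_3]$, where $s_1<s_2$. Take a point $y$ as in \eqref{additive}, with $|y|>s_3$ and $\mu(\{|y|\})=0$. Then $F$ is continuous at $y$ and $TF(y)>F(y)$. So the supremum is attained by an open ball $B$, centered at $y$ if $T=M$, and with $y\in\overline B$ if $T=\wM$. By \eqref{additive}, this ball is also optimal for some $\chi_{B_{s'}}$ with $s'\le s_1$, and for some $\chi_{B_s}$ with $s\in[s_2,s_3]$.

The first optimality implies $\overline{B_{s'}}\not\subset B$, as otherwise a small contraction of $B$ about $y$ would increase the average. By convexity, $B$ then misses at least the fraction $\frac12(1-s_1/s_2)^d$ of $B_s$. For the second, compare $B$ with the smallest admissible ball containing $B_s$. The radius of the latter is at most $(|y|+s)/(|y|-s)$ times that of $B$, because $B$ meets $B_s$. Thus $B$ covers at least the fraction $\big((|y|-s)/(|y|+s)\big)^d$ of $B_s$. For large $|y|$ this is a contradiction.
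\end{proof}

\subsection{Smooth functions}

\begin{lemma}[Reduction to $\Sm$]\label{Lem_red}
Let $D\ge0$. If the inequality
\begin{equation}\label{template}
V(Tf)\le V(Tf\dn)+D\,\big(V(f)-V(f\dn)\big)
\end{equation}
holds for all $f\in\Sm$, then it holds for all radial $f\in{\rm BV}(\R^d)$.
\end{lemma}

\begin{proof}
Since $V(|f|)\le V(f)$ we may assume $f\ge0$. The profile $x\mapsto f(\max\{x,-j\})\chi_{(-\infty,j)}(x)$ lies below $f\dn$, and its weighted variation is at most $V(f)$. Convolve it with a non-negative mollifier supported in $[-1/j,1/j]$ to obtain $f_j\in\Sm$. Then $f_j\to f$ a.e. and
\[
V(f_j)\le e^{n/j}V(f),\qquad f_j(x)\le f_j\dn(x)\le f\dn(x-1/j).
\]
By \eqref{Tonelli} we get $V(Tf_j\dn)\le e^{n/j}V(Tf\dn)$. Since $\liminf f_j\dn\ge f\dn$, Fatou's lemma and \eqref{Tonelli} give $\liminf V(f_j\dn)\ge V(f\dn)$. By dominated convergence $f_j\to f$ in $L^{d/(d-1)}(\R^d)$, so $Tf_j\to Tf$ in the same space. We conclude by the lower semicontinuity of the variation.
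\end{proof}

\begin{lemma}[Extremizers]\label{Lem_ext}
If \eqref{template} holds for a radial $f\in{\rm BV}(\R^d)$, then $V(Tf)\le\max\{C_T,D\}\,V(f)$. If moreover $D<C_T$, then $V(Tf)=C_TV(f)$ if and only if $f$ is a multiple of some $\chi_{B_s}$.
\end{lemma}

\begin{proof}
The bound follows from Lemma \ref{Lem_decr} and $V(f\dn)\le V(f)$. If $D<C_T$, equality forces $V(f)=V(f\dn)$ and $f\dn=c\chi_{B_s}$. The profile of $f$ then has a jump of modulus $c$ at $\log s$. This jump accounts for all of $V(f)=cs^n$, so $f=\pm c\chi_{B_s}$. The converse follows by scaling.
\end{proof}

\section{The sunrise decomposition}

\subsection{Definition}
For $f\in\Sm$ put
\[
F(x):=f\dn(x)=\max_{\xi\ge x}f(\xi)\qquad\text{and}\qquad g:=F-f\ge0.
\]
Both functions are Lipschitz, constant near $-\infty$ and zero near $+\infty$. As in the sunrise lemma, $F$ is locally constant on the open set $\{g>0\}$. Almost everywhere on $\{g=0\}$ we have $g'=0$ and $f'=F'\le0$; compare the lateral operators in \cite[Section 4]{CGM}. Therefore $|f'|=|F'|+|g'|$ and $f'_+\le|g'|$ a.e., and so
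\begin{equation}\label{sunrise}
\int_\R f'_+\,e^{nx}\dd x\le V(g)=V(f)-V(F).
\end{equation}

\subsection{Crossings and detached components}
Let $h$ be Lipschitz on $\R$. Call a level $\lambda$ \emph{regular} for $h$ if $h'$ exists and is non-zero at each point of $h^{-1}(\lambda)$. Almost every level is regular. At a regular level, $h^{-1}(\lambda)$ is locally finite, and its points alternate between \emph{upcrossings} ($h'>0$) and \emph{downcrossings} ($h'<0$). For a Borel function $\psi\ge0$ the area formula reads
\begin{equation}\label{area}
\int_\R h'_\pm\,\psi\dd x=\int_\R\ \sum_{h(\xi)=\lambda,\ \pm h'(\xi)>0}\psi(\xi)\dd\lambda.
\end{equation}

Assume now that $h\ge f$ and $h(+\infty)=0$. For $\lambda>0$, call a component $J$ of $\{h>\lambda\}$ \emph{detached} if it is bounded and $f\le\lambda$ on $J$. Such a component contains a local maximum of $h$ in the disconnecting set $\{h>f\}$. We measure these maxima by the (upper) integral
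\[
\mathcal E(h):=\int_0^\infty\ \sum_{J\text{ detached at level }\lambda}e^{n\inf J}\dd\lambda.
\]

\begin{proposition}[The rising part]\label{Prop_rise}
In this situation, $\displaystyle\int_\R h'_+\,e^{nx}\dd x\le\int_\R f'_+\,e^{nx}\dd x+\mathcal E(h)$.
\end{proposition}

\begin{proof}
Let $\lambda>0$ be regular for $f$ and $h$. The upcrossings of $h$ are the left endpoints of the bounded components $J=(a,b)$ of $\{h>\lambda\}$. We have $f(a)\le\lambda$. If $J$ is not detached, then $f$ exceeds $\lambda$ somewhere in $J$, and hence has an upcrossing $\xi\in[a,b)$. Different components give different points $\xi$, and $e^{na}\le e^{n\xi}$. Now apply \eqref{area}.
\end{proof}

\section{The averaging kernels}\label{Sec_kernels}

For $t>0$ and $z\in\R$ write $s=e^z$ and define
\[
\Phi_t(z):=\frac{|B_s\cap B_t(\ee)|}{\omega_d\,t^d}\qquad\text{and}\qquad p_t(z):=\Phi_t'(z).
\]
The average of a radial function $h$ over the ball of center $e^x\ee$ and radius $te^x$ is
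\[
\A_th(x):=\int_\R h(x+z)\,p_t(z)\dd z.
\]
We set $\A_0h=h$. Thus, on profiles, $M$ is a supremum of convolution operators.

Let $\sigma(\delta)$ be the normalized measure of the cap $\{\theta\in\mathbb S^{d-1}:|\theta-\ee|<\delta\}$, so that
\begin{equation}\label{cap}
\sigma(\delta)=\frac{n\kappa}{d}\int_0^{\min\{\delta,2\}}\eta^{d-2}\big(1-\tfrac{\eta^2}4\big)^{\frac{d-3}2}\dd\eta.
\end{equation}
Since $|s\theta-\ee|^2=(1-s)^2+s|\theta-\ee|^2$, we have
\begin{equation}\label{density}
p_t(z)=d\,\Big(\frac st\Big)^d\sigma(\delta),\qquad\text{where}\quad\delta^2=\frac{\big(t^2-(1-s)^2\big)_+}{s}.
\end{equation}

\subsection{The inner tail}

\begin{lemma}\label{Lem_tail}
For all $t>0$ and $z\le0$ we have $n\,\Phi_t(z)\le2\,p_t(z)$.
\end{lemma}

\begin{proof}
The quantity $\sqrt s\,\delta$ is non-decreasing in $s\in(0,1]$. If $d\ge3$, then \eqref{cap} gives $\sigma(R\delta)\le R^n\sigma(\delta)$ for $R\ge1$. It follows from \eqref{density} that
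\[
p_t(z')\le e^{\frac{d+1}2(z'-z)}\,p_t(z)\qquad(z'\le z\le0).
\]
Integration in $z'$ yields $\Phi_t(z)\le2p_t(z)/(d+1)$. If $d=2$, then $\min\{\delta,2\}/\pi\le\sigma(\delta)\le\min\{\delta,2\}/2$. The same argument applies with an extra factor $\pi/2$ and yields $\Phi_t(z)\le\frac\pi3\,p_t(z)$.
\end{proof}

\subsection{Large balls}
By \eqref{Tonelli}, the integral of $\sup_t n\Phi_t(z)$ against $e^{-nz}$ is exactly $C_d$. The next lemma shows that $p_t-n\Phi_t$ is of smaller order.

\begin{lemma}[Cancellation]\label{Lem_cancel}
Let $K(z):=\sup_{t\ge1/d}|p_t(z)-n\Phi_t(z)|$. Then $\displaystyle\int_\R K(z)\,e^{-nz}\dd z\lesssim\sqrt d$.
\end{lemma}

\begin{proof}
If $B_s$ and $B_t(\ee)$ are disjoint, or if $B_s\subset B_t(\ee)$, then $p_t=d\,\Phi_t$. If $B_t(\ee)\subset B_s$, which requires $s>1$, then $p_t=0$.

In the remaining case $|1-s|<t<1+s$, the two boundary spheres meet in a sphere of some radius $a$, lying in the hyperplane $y_1=w:=(1+s^2-t^2)/2$. Note that $|w|\le s$. Let $\gamma$ be the angle opposite to the side $1$ in the triangle with sides $s,t,1$. Then
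\[
a=st\sin\gamma\qquad\text{and}\qquad\cos\gamma=\frac{s^2+t^2-1}{2st}.
\]
The hyperplane cuts $B_s\cap B_t(\ee)$ into the caps $B_s\cap\{y_1>w\}$ and $B_t(\ee)\cap\{y_1<w\}$. Let $\Gamma$ be the volume of the second cap. The divergence theorem for the field $y$ on the first cap gives
\begin{equation}\label{lens}
\omega_d\,t^d\,\big(p_t(z)-d\,\Phi_t(z)\big)=\omega_{d-1}\,a^n\,w-d\,\Gamma.
\end{equation}
Define
\[
H(s):=\sup\Big\{\frac st\,\sin^n\gamma\ :\ t\ge\frac1d,\ \ |1-s|<t<1+s\Big\}.
\]

\smallskip
\noindent\emph{Case} 1: $s\le1$. Here $1-w\ge t^2/2$ and $a\le st$, so
\[
\Gamma=\omega_{d-1}\int_{1-w}^t(t^2-v^2)^{n/2}\dd v\le\frac{\omega_{d-1}\,a^{d+1}}{(d+1)(1-w)}\le\frac{2s^2\,\omega_{d-1}\,a^n}{d+1}.
\]
By \eqref{lens}, $|p_t-d\,\Phi_t|\le3\kappa\,s^nH(s)$ for all $t\ge1/d$.

We also need a bound for $\Phi_t$ itself. If $t\ge1$, then $\Phi_t\le s^d$. If $t<1$ and the balls meet, then $0<w<1$. Their intersection therefore lies in a cylinder of radius $a\le st$ and height $s+t-1\le st$, and $\Phi_t\le\kappa s^d$. Altogether,
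\[
K(z)\,e^{-nz}\lesssim\sqrt d\,\big(H(s)+s\big).
\]

\noindent\emph{Case} 2: $s>1$. Dropping $\Gamma$ in \eqref{lens} gives $p_t\le d+\kappa s^nH(s)$ for all $t\ge1/d$. Since $|p_t-n\Phi_t|\le\max\{p_t,n\}$,
\[
K(z)\,e^{-nz}\le d\,e^{-nz}+\kappa H(s).
\]

It remains to prove that $\int_0^\infty H(s)\,s^{-1}\dd s\lesssim1$. If $s\le\frac12$, then $t\ge\frac12$ and $H(s)\le2s$. If $s\ge2$, then $t\ge s/2$ and $\sin\gamma=a/(st)\le1/s$, so $H(s)\le2/s$.

Finally let $\frac12<s<2$ and $b=|1-s^2|$. When $t^2\ge b/2$ we have $s/t\lesssim b^{-1/2}$. When $t^2<b/2$ we have $|\cos\gamma|\ge b/(8t)$, and therefore
\[
\frac st\,\sin^n\gamma\le\frac2t\,\exp\Big(-\frac{n\,b^2}{128\,t^2}\Big)\lesssim\min\Big\{d,\ \frac1{\sqrt d\,b}\Big\}.
\]
Since $b\simeq|1-s|$, the integral of $H$ over $(\frac12,2)$ is $\lesssim1+d^{-1/2}\log d\lesssim1$.
\end{proof}

\subsection{Small balls}
If $t\le1/d\le1/2$, then $p_t$ is supported in $[\log(1-t),\log(1+t)]\subset[-2t,2t]$.

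\begin{lemma}\label{Lem_mod}
For $0<\tau\le1/d$ and $\ell>0$,
\[
\Omega(\tau,\ell):=\int_\R\ \sup_{\tau/2\le t\le\tau}|p_t(z+\ell)-p_t(z)|\dd z\lesssim\min\big\{1,\ d^{3/2}(\ell/\tau)^{1/2}\big\}.
\]
\end{lemma}

\begin{proof}
On the support of $p_t$ we have $s^d\simeq1$ and $\delta^2\le t^2/(1-t)\le\frac12$. In this range \eqref{cap} gives
\[
\sigma(\delta)\lesssim d^{-1/2}\,\delta^n\qquad\text{and}\qquad\sigma'(\delta)\lesssim\sqrt d\,t^{d-2}.
\]
Hence, for $\tau/2\le t\le\tau$ and $z$ in the support,
\[
p_t(z)\lesssim\frac{\sqrt d}{t}\Big(1-\frac{(1-s)^2}{t^2}\Big)^{n/2}\lesssim\frac{\sqrt d}\tau\,\exp\Big(-\frac{n(1-s)^2}{2\tau^2}\Big).
\]
Integrating over $|1-s|\le\tau$ we get $\Omega(\tau,\ell)\lesssim1$.

On the support we also have $|\partial_z(\delta^2)|=|1-s^2-t^2|/s\lesssim t$ and $|\partial_z(s^d)|\lesssim d$. So $|\delta(z)-\delta(z')|\lesssim(t|z-z'|)^{1/2}$, and \eqref{density} yields
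\[
|p_t(z)-p_t(z')|\lesssim\frac{d^{3/2}}t\Big(\frac{|z-z'|}t\Big)^{1/2}.
\]
This extends to all $z,z'\in\R$, because $p_t$ vanishes at the ends of its support. The integrand in $\Omega(\tau,\ell)$ is supported in a set of measure at most $8\tau$, and the second bound follows.
\end{proof}

\section{Control of the small balls}\label{Sec_small}

For $f\in\Sm$ define $m_{\rm loc}:=\max_{0\le t\le1/d}\A_tf$. This function is Lipschitz, lies above $f$ and vanishes near $+\infty$. The following estimate is our substitute for the absence of local maxima.

\begin{proposition}[Few local maxima]\label{Prop_small}
We have $\displaystyle\mathcal E(m_{\rm loc})\lesssim\log d\int_\R f'_+\,e^{nx}\dd x$.
\end{proposition}

\begin{proof}
For $k\ge0$ and $j\in\mathbb Z$ put
\[
\tau_k=\frac{2^{-k}}d,\qquad m_k=\max_{\tau_k/2\le t\le\tau_k}\A_tf,\qquad I_{k,j}=[4j\tau_k,\,4(j+2)\tau_k],
\]
and let $I^*_{k,j}=I_{k,j}+[-2\tau_k,2\tau_k]$.

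\smallskip
\noindent\emph{Step} 1: \emph{reduction to one range of radii.} Let $J$ be a detached component of $\{m_{\rm loc}>\lambda\}$ and pick $x\in J$. Since $f(x)\le\lambda$, there is a $k$ with $m_k(x)>\lambda$. Let $J'\subset J$ be the component of $\{m_k>\lambda\}$ containing $x$. We have $|J'|\le4\tau_k$. Indeed, otherwise the averages defining $m_k$ at the midpoint of $J'$ would only involve points of $J$, where $f\le\lambda$.

Thus $\overline{J'}\subset I_{k,j}$ for some $j$. Different components $J$ give disjoint intervals $J'$, and $\inf J\le\max I_{k,j}$. If $\lambda$ is regular for $m_k$, the endpoints of $J'$ are an upcrossing and a downcrossing of $m_k$ in $I_{k,j}$. For each $(k,j)$ we may count either kind of crossing, so \eqref{area} gives
\begin{equation}\label{step1}
\mathcal E(m_{\rm loc})\le\sum_{k,j}e^{n\max I_{k,j}}\,\min\Big\{\int_{I_{k,j}}(m_k')_+\,,\ \int_{I_{k,j}}(m_k')_-\Big\}.
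\end{equation}

\noindent\emph{Step} 2: \emph{matching the crossings of $f$.} Fix $k$ and $j$, and write $I^*_{k,j}=[\xi_0,\xi_1]$. For a level $\lambda$ that is regular for $f$, let $\mathcal P_{k,j}(\lambda)$ be the set of pairs $\xi<\xi'$ of consecutive crossings of $f$ lying in $I^*_{k,j}$. At a.e. $x\in I_{k,j}$ the function $m_k$ is differentiable, and it is touched from below by some $\A_tf$ with $\tau_k/2\le t\le\tau_k$. By \eqref{area},
\begin{equation}\label{signed}
m_k'(x)=\int_{\xi_0}^{\xi_1}f'(\xi)\,p_t(\xi-x)\dd\xi=\int_0^\infty\sum_{\xi\in I^*_{k,j},\ f(\xi)=\lambda}\operatorname{sgn}\big(f'(\xi)\big)\,p_t(\xi-x)\dd\lambda.
\end{equation}

Suppose first that $f(\xi_0)\ge f(\xi_1)$, and let $\lambda\notin\{f(\xi_0),f(\xi_1)\}$ be regular. The first and the last crossing in $I^*_{k,j}$ cannot both be upcrossings. So we can match every upcrossing with the preceding crossing, or else every upcrossing with the following one. Discarding the unmatched negative terms in \eqref{signed}, we get
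\[
m_k'(x)\le\int_0^\infty\sum_{(\xi,\xi')\in\mathcal P_{k,j}(\lambda)}|p_t(\xi'-x)-p_t(\xi-x)|\dd\lambda.
\]
If $f(\xi_0)<f(\xi_1)$ we match the downcrossings instead, and obtain the same bound for $-m_k'(x)$. Now take the supremum in $t$ and integrate in $x$. In both cases the minimum in \eqref{step1} is at most
\begin{equation}\label{step2}
\int_0^\infty\sum_{(\xi,\xi')\in\mathcal P_{k,j}(\lambda)}\Omega(\tau_k,\xi'-\xi)\dd\lambda.
\end{equation}

\noindent\emph{Step} 3: \emph{summation.} Fix a pair of consecutive crossings of $f$ at level $\lambda$. Let $\ell$ be their distance, and let $\xi^+$ be the one that is an upcrossing. For each $k$ the pair belongs to at most four sets $\mathcal P_{k,j}(\lambda)$, and to none unless $\ell\le12\tau_k$. When it belongs to $\mathcal P_{k,j}(\lambda)$ we have $e^{n\max I_{k,j}}\le e^{12}e^{n\xi^+}$, since $n\tau_k\le1$. By Lemma \ref{Lem_mod},
\[
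\sum_{k\,:\,\ell\le12\tau_k}\Omega(\tau_k,\ell)\lesssim\log d.
\]
Indeed, there are $\lesssim\log d$ indices with $d^{-3}<\ell/\tau_k\le12$, and the other terms are dominated by a geometric series. Each upcrossing occurs in at most two pairs. The proposition now follows from \eqref{step1}, \eqref{step2} and \eqref{area}.
\end{proof}

\section{The proof}\label{Sec_proof}

\subsection{Setup}
By Lemma \ref{Lem_red} it suffices to prove Theorem \ref{Thm2} for a non-zero $f\in\Sm$. Let $f=F-g$ be its sunrise decomposition and let $m$ be the profile of $Mf$. The function $t\mapsto\A_tf(x)$ is continuous on $[0,\infty)$ and tends to $0$ at infinity, so $m(x)=\max_{t\ge0}\A_tf(x)$. We estimate the integrand in \eqref{lateral} pointwise.

\subsection{The pointwise inequality}

\begin{proposition}\label{Prop_point}
For a.e. $x\in\R$,
\begin{equation}\label{point}
2m'_+(x)+n\,m(x)\le n\,MF(x)+n\,g(x)+2(m_{\rm loc}')_+(x)+2\int_\R|g'(x+z)|\,K(z)\dd z.
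\end{equation}
\end{proposition}

\begin{proof}
Let $m$ and $m_{\rm loc}$ be differentiable at $x$. Since $m\le MF$, the claim is clear if $m'(x)\le0$. It is also clear if $m(x)=m_{\rm loc}(x)$, because $m\ge m_{\rm loc}$ then forces $m'(x)=m'_{\rm loc}(x)$.

We may therefore assume that $m'(x)>0$ and that $m(x)=\A_tf(x)$ for some $t>1/d$. As $\A_tf$ touches $m$ from below at $x$,
\begin{equation}\label{deriv}
m'(x)=\int_\R F'(x+z)\,p_t(z)\dd z-\int_\R g'(x+z)\,p_t(z)\dd z.
\end{equation}
For $h\in\{F,g\}$ we have, after an integration by parts,
\begin{equation}\label{parts}
\A_th(x)=-\int_\R h'(x+z)\,\Phi_t(z)\dd z\qquad\text{and}\qquad h(x)=-\int_0^\infty h'(x+z)\dd z.
\end{equation}
Recall that $F'\le0$. We use in turn Lemma \ref{Lem_tail}, then \eqref{parts} with $\Phi_t\le1$, and finally $\A_tf(x)\ge f(x)$, to get
\begin{align*}
2\int_\R F'(x+z)\,p_t(z)\dd z&\le n\int_{-\infty}^0F'(x+z)\,\Phi_t(z)\dd z\\
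&\le n\big(F(x)-\A_tF(x)\big)\le n\big(g(x)-\A_tg(x)\big).
\end{align*}
We also have
\[
n\,m(x)=n\,\A_tF(x)-n\,\A_tg(x)\le n\,MF(x)-n\,\A_tg(x).
\]
Each of these two bounds contributes a term $-n\A_tg(x)$. Combining them with \eqref{deriv} and \eqref{parts}, we arrive at
\[
2m'(x)+n\,m(x)\le n\,MF(x)+n\,g(x)-2\int_\R g'(x+z)\,\big(p_t(z)-n\Phi_t(z)\big)\dd z,
\]
which implies \eqref{point}.
\end{proof}

\subsection{Conclusion}
Integrate \eqref{point} against $e^{nx}$. By \eqref{lateral}, \eqref{Tonelli} and Tonelli's theorem,
\[
V(m)\le V(MF)+V(g)+2\int_\R(m'_{\rm loc})_+\,e^{nx}\dd x+2V(g)\int_\R K(z)\,e^{-nz}\dd z.
\]
The third term on the right is $\lesssim\log d\cdot V(g)$, by Propositions \ref{Prop_rise} and \ref{Prop_small} and by \eqref{sunrise}. The last term is $\lesssim\sqrt d\,V(g)$, by Lemma \ref{Lem_cancel}. Since $V(g)=V(f)-V(f\dn)$, this proves Theorem \ref{Thm2}.

By Lemma \ref{Lem_ext}, the best constant in \eqref{HO} for radial functions lies between $C_d$ and $\max\{C_d,L\sqrt d\}$. By \eqref{CW}, both quantities are comparable to $\sqrt d\log d$, and $L\sqrt d<C_d$ for all $d$ beyond some absolute $d_0$. For such $d$, Lemma \ref{Lem_ext} gives the sharp inequality and the cases of equality. This proves Theorem \ref{Thm1}.

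\section{Further applications}\label{Sec_further}

\subsection{Proof of Theorem \ref{Thm3}}
Let $f\in\Sm$ and let $m$ be the profile of $\wM f$. We claim that $\mathcal E(m)=0$. This is the level set form of the absence of local maxima used in \cite[\S2.3]{CGM}.

Let $x$ lie in a component $J$ of $\{m>\lambda\}$. Choose an open ball $B\ni e^x\ee$ on which the average of $f$ exceeds $\lambda$. Then $\wM f>\lambda$ on the connected set $B\setminus\{0\}$, so $\log|y|\in J$ for all $y\in B\setminus\{0\}$. Since $f>\lambda$ at some such $y$, the component $J$ is not detached.

Now \eqref{lateral}, Proposition \ref{Prop_rise}, \eqref{sunrise} and the bound $m\le\wM f\dn$ give
\[
V(\wM f)\le V(\wM f\dn)+2\big(V(f)-V(f\dn)\big).
\]
By Lemmas \ref{Lem_red} and \ref{Lem_ext} it only remains to check that $\widetilde C_d>2$. For $\rho=|y|\ge1$ we have $\wM\chi_{B_1}(y)\ge(2/(1+\rho))^d$. Hence, by \eqref{Tonelli},
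\[
\widetilde C_d\ge1+n\,2^d\int_1^\infty\frac{\rho^{d-2}}{(1+\rho)^d}\dd\rho=2^d-1\ge3.
\]

\subsection{Proof of Theorem \ref{Thm4}}
In this subsection $x$ is the ordinary variable on $\R$, and $\alpha:=1-\beta=1/q$. We again treat the rising and the falling parts separately, and charge each rising point to a later crossing of $f$.

Assume first that $f\ge0$ is Lipschitz, compactly supported and non-zero. Put $m=\wM_\beta f$ and
\[
P(\xi)=\int_{-\infty}^\xi f'_+,\qquad\text{so that}\quad f\le P\le\tfrac12\Var(f).
\]
H\"older's inequality gives $\|\wM_\beta h\|_\infty\le\|h\|_{1/\beta}$ for every $h$. By sublinearity and translation invariance, $m$ is Lipschitz. It is also positive, and the supremum defining it is attained at every point.

\smallskip
\noindent\emph{Step} 1: \emph{the derivative.} Let $E$ be the set where $m'$ exists and is positive. For $x\in E$, an optimal interval must have $x$ as its left endpoint, since otherwise $m\ge m(x)$ just to the left of $x$. Choose one, say $[x,b(x)]$. Let $\ell(x)$ be its length and let $\lambda(x)$ be the average of $f$ over it, so that $m(x)=\ell(x)^\beta\lambda(x)$. The usual first variation in the left endpoint gives
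\[
m'(x)=\ell(x)^{-\alpha}\big(\alpha\lambda(x)-f(x)\big).
\]
In particular $f(x)<\lambda(x)$. Since $f\ge0$ and $\alpha q=1$,
\begin{equation}\label{frac1}
m'(x)^q\le\alpha^q\,\lambda(x)^{q-1}\,\frac{\lambda(x)-f(x)}{\ell(x)}.
\end{equation}

\noindent\emph{Step} 2: \emph{nesting.} Let $x_1,x_2\in E$ satisfy $x_1<x_2<b_1$, where $b_i=b(x_i)$. Then $m(x_2)\ge m(x_1)>0$. We claim that $b_2\le b_1$. Otherwise the optimality of the two intervals gives
\[
m(x_2)\big((b_2-x_2)^\alpha-(b_1-x_2)^\alpha\big)\le\int_{b_1}^{b_2}f\le m(x_1)\big((b_2-x_1)^\alpha-(b_1-x_1)^\alpha\big),
\]
which contradicts the strict concavity of $v\mapsto v^\alpha$. It follows that $\lambda(x_2)\ge m(x_2)(b_1-x_2)^{-\beta}$, and therefore
\begin{equation}\label{frac2}
\lambda(x_2)>\lambda(x_1)\qquad\text{and}\qquad\lambda(x_2)\ge\frac1{b_1-x_2}\int_{x_2}^{b_1}f.
\end{equation}

\noindent\emph{Step} 3: \emph{a monotone majorant.} For $x\in E$ let $\xi(x)$ be the first point to the right of $x$ at which $f=\lambda(x)$. It lies in $(x,b(x))$. Put $S(x)=P(\xi(x))$, so that $S(x)\ge\lambda(x)$.

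Let $x_1<x_2$ in $E$. If $x_2\ge\xi(x_1)$, then $S(x_2)\ge S(x_1)$. If $x_2<\xi(x_1)$, then $f\le\lambda(x_1)<\lambda(x_2)$ on $[x_2,\xi(x_1)]$. In that case $\xi(x_2)>\xi(x_1)$ and
\begin{equation}\label{frac3}
S(x_2)-S(x_1)\ge f(\xi(x_2))-f(\xi(x_1))=\lambda(x_2)-\lambda(x_1)>0.
\end{equation}
Thus $S$ is non-decreasing on $E$. Extend it to a non-decreasing function $S:\R\to[0,\frac12\Var(f)]$.

Almost every $x_1\in E$ is a point of differentiability of $S$ and a limit from the right of points $x_2\in E$. At such a point, \eqref{frac3} and the second inequality in \eqref{frac2} give
\[
S'(x_1)\ge\frac{\lambda(x_1)-f(x_1)}{\ell(x_1)}.
\]
By \eqref{frac1},
\[
\int_E(m')^q\le\alpha^q\int_\R S^{q-1}S'\le\alpha^{q+1}\Big(\frac{\Var(f)}2\Big)^q.
\]
By reflection the same bound holds for $\int(m'_-)^q$. Adding the two and taking the $q$-th root, we obtain $\|m'\|_q\le2^{-\beta}\alpha^{2-\beta}\Var(f)$.

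\smallskip
\noindent\emph{Step} 4: \emph{general functions and sharpness.} For a locally absolutely continuous $h$, F. Riesz's characterization says that $\|h'\|_q^q$ is the supremum of the sums $\sum_i|h(x_{i+1})-h(x_i)|^q(x_{i+1}-x_i)^{1-q}$ over finite increasing sequences. So $\|h'\|_q$ is lower semicontinuous under pointwise convergence within this class. By \cite[Theorem 1]{CM}, the class contains all the maximal functions considered below.

Let $f$ be as in the theorem. We may assume $f\ge0$, and $\wM_\beta f\not\equiv\infty$ forces $f(\pm\infty)=0$. For $\varepsilon>0$ the function $(f-\varepsilon)_+$ has compact support. Its mollifications have variation at most $\Var(f)$ and converge to it in $L^{1/\beta}$, so their maximal functions converge uniformly. The bound therefore holds for $\wM_\beta(f-\varepsilon)_+$, with $\Var(f)$ on the right. These functions increase to $\wM_\beta f$ as $\varepsilon\to0$, and the inequality follows.

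For $f=\chi_{[0,1]}$ we have $\wM_\beta f(x)=(1+\operatorname{dist}(x,[0,1]))^{-\alpha}$. Hence $\|(\wM_\beta f)'\|_q^q=2\alpha^{q+1}$ and $\Var(f)=2$, so equality holds. Other intervals follow by translation and dilation.

\subsection{Concluding remarks}
We have not estimated $d_0$. Since the margin between Theorem \ref{Thm2} and \eqref{CW} is only logarithmic, the value provided by our proof is very large. For $2\le d<d_0$ we do not know whether the ball is extremal for $M$ among radial functions. The argument does not address non-radial functions. Nor does it decide the conjectured inequality $\Var(Mf)\le\Var(f)$ on the line. There the constant of the ball is $1$, which leaves no room for an error term such as the one in Proposition \ref{Prop_small}.

\end{document}
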